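\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{SHARP RATES OF CONVERGENCE TO EQUILIBRIUM FOR THE GENERALIZED LANGEVIN EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
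\maketitle

\begin{abstract}
We study the generalized Langevin equation with long memory in a confining potential which need not be convex. The potential has bounded Hessian and its Gibbs measure satisfies a logarithmic Sobolev inequality. For every locally integrable, completely monotone memory kernel $\gamma$ vanishing at infinity, the relative entropy of the law of position and momentum contracts by a factor $C\gamma(ct)^2$. A corresponding bound holds for a large class of non-monotone kernels. When $\gamma(t)\sim c_0t^{-a}$, with any $a>0$, the resulting rate $t^{-2a}$ is optimal, and we compute the leading coefficient. The proofs combine hypocoercivity with a separation of time scales in the heat bath.
\end{abstract}

\section{Introduction}

This paper is concerned with the speed at which the generalized Langevin equation (GLE) in $\R^d$
\begin{equation}\label{gle}
\ddot q=-\nabla V(q)-\int_0^t\gamma(t-s)\dot q(s)\,ds+F(t)
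\end{equation}
forgets its initial condition. The noise $F$ is a centred stationary Gaussian process, independent of the initial data, and is tied to the memory kernel by the fluctuation--dissipation relation
\begin{equation}\label{fdt}
\E\,F(t)\otimes F(s)=\gamma(t-s)I .
\end{equation}
We have set the temperature to one, which amounts to rescaling $q$ and $V$. The equilibrium law of $x=(q,p)$, $p=\dot q$, is the Gibbs measure $\mu\propto e^{-V(q)-|p|^2/2}dq\,dp$.

Jak\v si\'c and Pillet \cite{JP} proved mixing for a general class of kernels, without a rate. Rates are available when finitely many auxiliary variables make \eqref{gle} Markovian, as in \cite{EPR}. For a finite sum of exponentials and a potential with bounded Hessian, Ottobre and Pavliotis \cite{OP} used Villani's theory \cite{V} to prove exponential convergence in relative entropy. They also pointed out that no rate was known for general kernels. Later work on the finite dimensional model treats configuration dependent noise \cite{LS}, the dependence of the $L^2$ rate on the parameters \cite{PSV}, and singular potentials \cite{DN}.

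Viscoelastic media lead instead to kernels with $\gamma(t)\sim c_0t^{-a}$, and $a<1$ is the subdiffusive regime. For such a kernel, together with an instantaneous friction, Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} proved uniqueness of the invariant measure when $a>1$. They suggested that convergence might be algebraic and left this open. Herzog, Mattingly and Nguyen \cite{HMN} extended uniqueness to $a>1/2$, again without a rate. Algebraic rates are known for the overdamped equation with a linear force \cite{LLL}, and for strongly convex potentials when $F$ is replaced by white noise, so that \eqref{fdt} fails \cite{LL}. The ergodic theorems of \cite{Ha} require exponentially decaying kernels. We know of no rate for \eqref{gle}--\eqref{fdt} with a nonlinear force and a power-law kernel.

Here we extend the entropy theorem of \cite{OP}, for confining potentials, to kernels with arbitrarily slow decay, and we find the exact rate for power laws. The mechanism is as follows. At time $t$, the bath modes with relaxation time longer than $t$ have total weight of order $\gamma(t)$. They retain a fraction of order $\gamma(t)$ of the initial entropy, and they return a fraction of the same order of what they retain to the particle. We prove these two statements separately, for finitely many modes and with constants independent of their number.

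Several tools are borrowed. The time-weighted functional in Lemma~\ref{obs} goes back to H\'erau \cite{He} and is also used in \cite{OP,V}. Lemma~\ref{smooth} is a coupling by change of measure of the kind used in \cite{GW}. Splitting the entropy into a marginal and a conditional part is the starting point of the two-scale method \cite{GOVW,LeLe}.

The main results and the notation are in Section~\ref{s:res}. Section~\ref{s:short} contains two short time estimates and Section~\ref{s:slow} the analysis of the slow modes. The entropy bound is proved in Section~\ref{s:conv} and its optimality in Section~\ref{s:asym}. Appendix~\ref{a:sdpi} contains a lemma on Markov kernels, and Appendix~\ref{a:ker} verifies our hypothesis for several classes of memory kernels.

\section{Statement of Main Results}\label{s:res}

We write $H(\sigma|\mu)=\int\log\frac{d\sigma}{d\mu}\,d\sigma$ and $I(\sigma|\mu)=\int|\nabla\log\frac{d\sigma}{d\mu}|^2d\sigma$.

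\begin{assumption}\label{AV}
(i) $V\in C^2(\R^d)$ and $\|\nabla^2V\|\le L$.

(ii) The probability measure $\mu_V=Z^{-1}e^{-V}dq$ satisfies the logarithmic Sobolev inequality (LSI) $H(\cdot|\mu_V)\le\frac1{2\rho}I(\cdot|\mu_V)$ for some $\rho>0$.
\end{assumption}

These are the two properties of $V$ on which the entropy proof in \cite{OP} rests. We place the origin at the mean of $\mu_V$ and denote its covariance matrix by $\Sigma$.

\begin{assumption}\label{AK}
There are a positive measure $\nu$ on $(0,\infty)\times\R$ and $\alpha_0\in(0,1]$ such that, for $t\neq0$,
\[
\gamma(t)=\int e^{-\alpha|t|}\cos(\omega t)\,\nu(d\alpha,d\omega),
\]
\begin{equation}\label{ints}
0<\int_{\alpha>\alpha_0}\frac{d\nu}{\alpha}<\infty,\qquad
\int_{\alpha\le\alpha_0}\Big(1+\frac{\omega^2}{\alpha^2}\Big)d\nu<\infty .
\end{equation}
\end{assumption}

The rate will be expressed through the function
\[
M(t)=e^{-\alpha_0t}+\int_{\alpha\le\alpha_0}\Big(1+\frac{\omega^2}{\alpha^2}\Big)e^{-\alpha t}\,d\nu .
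\]
It decreases to zero, and $|\gamma(t)|\le CM(t)$ for $t\ge1$. The kernel is locally integrable but may be unbounded at the origin, so we read \eqref{gle} as
\begin{equation}\label{volt}
p(t)=p(0)-\int_0^t\nabla V(q(s))\,ds-\int_0^t\Gamma(t-s)p(s)\,ds+G(t).
\end{equation}
Here $\Gamma(t)=\int_0^t\gamma$, and $G$ is the centred Gaussian process with covariance $\int_0^t\!\int_0^s\gamma(r-r')\,dr\,dr'\,I$. Picard iteration gives a unique mean-square continuous solution from every starting point. Let $f_t$ be the law of $(q(t),p(t))$.

\begin{theorem}[Convergence to Equilibrium]\label{T1}
Under Assumptions~\ref{AV} and~\ref{AK} there are $C,c_*>0$ such that, for every initial law $f_0$,
\begin{align}
H(f_t|\mu)&\le C\,M(c_*t)^2\,H(f_0|\mu),&&t\ge0,\label{main1}\\
H(f_t|\mu)&\le C\,M(c_*t)^2\int(1+|x|^2)\,df_0,&&t\ge1.\label{main2}
\end{align}
If $\nu$ has finite support, the law $g_t$ of the Markov process \eqref{sde} below, started from $f_0\otimes\cN$, satisfies $H(g_t|\pi)\le CM(c_*t)H(f_0|\mu)$. The constants depend neither on the number of modes nor on the smallest relaxation rate.
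\end{theorem}

By Pinsker's inequality, \eqref{main2} gives convergence in total variation at the rate $M(c_*t)$ from every deterministic initial condition.

\begin{theorem}[Long Time Asymptotics]\label{T2}
Suppose in addition that $M(t)\le CM(2t)$ for all $t$. If $H(f_0|\mu)<\infty$ and $m_0=\int q\,df_0$, then, as $t\to\infty$,
\[
H(f_t|\mu)=\tfrac12\,\gamma(t)^2\;m_0\cdot\Sigma m_0+o\big(M(t)^2\big).
\]
\end{theorem}

Assumption~\ref{AK} is not a monotonicity condition. In the next result $\hat\gamma$ is the Fourier transform, that is, the spectral density of the noise.

\begin{prop}[Admissible Kernels]\label{PK}
Assumption~\ref{AK} holds in the following cases.

(i) $\gamma\not\equiv0$ is completely monotone, locally integrable and tends to zero. Then $M(t)\le C\gamma(ct)$.

In the remaining cases $\gamma$ is even and $\hat\gamma(\zeta)\ge c(1+\zeta^2)^{-1}$ for $\zeta\ne0$.

(ii) $\gamma\in C^2([0,\infty))$ and $\gamma,\gamma',\gamma''$ decay exponentially. Then $M(t)=e^{-\alpha_0t}$.

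(iii) $\gamma\in C^4([0,\infty))$, $a>1$, and $\gamma^{(j)}(t)=O(t^{-a-j})$ for $0\le j\le4$.

(iv) $\gamma\in C^4([0,\infty))$, $0<a\le1$, $c_0>0$, and $(\gamma-c_0t^{-a})^{(j)}=o(t^{-a-j})$ for $0\le j\le4$.

In cases (iii) and (iv), $M(t)\asymp(1+t)^{-a}$.
\end{prop}

Combining these three results gives the following.

\begin{cor}
Let $V$ satisfy Assumption~\ref{AV}. In case (i),
\[
H(f_t|\mu)\le C\gamma(ct)^2H(f_0|\mu),\qquad t>0 .
\]
If $\gamma(t)\sim c_0t^{-a}$ with $c_0\neq0$ in case (i), (iii) or (iv), then for large $t$
\[
\sup_{0<H(f_0|\mu)<\infty}\frac{H(f_t|\mu)}{H(f_0|\mu)}\asymp t^{-2a},
\]
and $t^{2a}H(f_t|\mu)\to\frac12c_0^2\,m_0\cdot\Sigma m_0$ for every $f_0$ of finite entropy.
\end{cor}

For the Langevin equation without memory, Lu \cite{Lu} obtained exponential entropy decay for convex potentials satisfying an LSI, without assuming a bounded Hessian. In the presence of memory, Assumption~\ref{AV}(i) cannot be dropped.

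\begin{prop}\label{Pq}
Let $d=1$, $V(q)=q^4/4$ and $\gamma(t)=e^{-|t|}$. Then $V$ is convex and $\mu_V$ satisfies an LSI, but $\sup_{f_0}H(f_t|\mu)/H(f_0|\mu)=1$ for every $t$.
\end{prop}

\begin{remark}\label{rem}
Both theorems remain true if a term $-\gamma_0\dot q+\sqrt{2\gamma_0}\dot W$ is added to \eqref{gle}, as in \cite{GHMN,HMN}; see Section~\ref{s:pf}. In this paper the bath always starts in equilibrium, as \eqref{fdt} prescribes. We do not settle the uniqueness problem for stationary solutions left open in \cite{HMN}, and we do not treat periodic potentials. Our constants depend on $d$, and optimality is proved only in the setting of Theorem~\ref{T2}.
\end{remark}

\subsection{Notation}\label{s:not}

Fix a compact set $\cB\subset\{\alpha>\alpha_0\}$ with $\nu(\cB)>0$. The constants $c,C>0$ depend only on $d,L,\rho,\alpha_0,\cB$, a lower bound for $\nu(\cB)$, and upper bounds for the integrals in \eqref{ints}.

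We use the following consequences of an LSI with constant $\rho$ \cite{BGL,OV}: the Poincar\'e inequality, Talagrand's inequality $W_2^2\le\frac2\rho H$, and Herbst's bound. If $m(\sigma)$ denotes the mean of $\sigma$, they give
\begin{equation}\label{conc}
\begin{gathered}
|m(\sigma)|^2\le CH(\sigma|\mu_V),\qquad \int|q|^2d\sigma\le C\big(1+H(\sigma|\mu_V)\big),\\
\int e^{\xi\cdot q}d\mu_V\le e^{|\xi|^2/2\rho},\qquad\int e^{c|q|^2}d\mu_V\le C .
\end{gathered}
\end{equation}

Let $\nu=\sum_j\lambda_j^2\delta_{(\alpha_j,\omega_j)}$ be a finite sum. For $z=(z_j)$, $z_j\in\R^{2d}$, define the block diagonal matrices $A,D$ and the map $\Lambda$ by
\[
A_j=\begin{pmatrix}\alpha_j&\omega_j\\-\omega_j&\alpha_j\end{pmatrix}\otimes I_d,\qquad D_j=\alpha_jI_{2d},\qquad(\Lambda p)_j=(\lambda_jp,0).
\]
Then $\Lambda^Te^{-At}\Lambda=\gamma(t)I$ for $t\ge0$. Let $\cN$ denote the standard Gaussian measure in any dimension. If $z(0)\sim\cN$ is independent of $(q(0),p(0))$, the GLE is the $(q,p)$ component of
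\begin{equation}\label{sde}
\dot q=p,\qquad\dot p=-\nabla V(q)+\Lambda^Tz,\qquad\dot z=-\Lambda p-Az+\sqrt{2D}\,\dot W .
\end{equation}
When all $\omega_j$ vanish, half of the variables decouple and this is the system of \cite{OP}. The measure $\pi=\mu\otimes\cN$ is invariant. If $g_t$ is the law of \eqref{sde}, then $u=dg_t/d\pi$ solves $\partial_tu=\cL u$, where
\[
\cL=-p\cdot\nabla_q+(\nabla V-\Lambda^Tz)\cdot\nabla_p+(\Lambda p-A^Tz)\cdot\nabla_z+\sum_j\alpha_j\Delta_{z_j}.
\]
Until Section~\ref{s:pf} we work in the \emph{regular setting}: $\nu$ has finite support, $V$ is smooth with bounded derivatives of every order $\ge2$, and $u_0\in C_b^\infty$ with $\inf u_0>0$. The drift of $\cL$ has bounded derivatives, so $u_t$ stays in this class. This justifies the integrations by parts below. Unless stated otherwise, $u_0$ may depend on $z$.

For a set $J$ of indices, $\Lambda_J$ is $\Lambda$ with the other blocks set to zero, and $k_J=\sum_J\lambda_j^2$. We use the sets
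\[
\lo=\{\alpha_j\le\alpha_0\},\qquad\hi=\{\alpha_j>\alpha_0\},\qquad S=\{\alpha_j\le\delta\}\quad(0<\delta\le\alpha_0),
\]
and write $\cB$ also for the indices of the atoms in $\cB$. Put $\ell_j=\lambda_j^2(1+\omega_j^2/\alpha_j^2)$ and $\kappa(\delta)=\sum_S\ell_j$.

Expectations $\E$ are taken under $g_t$, and $\|X\|^2=\E|X|^2$. Let $Y=(Y_q,Y_p,Y_z)=\nabla\log u$ and
\[
\cH(t)=H(g_t|\pi),\qquad\cD_\delta=\sum_{\alpha_j>\delta}\alpha_j\|Y_{z_j}\|^2,\qquad\sigma_\delta=\|\Lambda_S^TAY_z\|^2 .
\]
Then $\cH'=-\cD_0$. By the Cauchy--Schwarz inequality, if $J\subset\{\alpha_j>\delta\}$ with $\delta\geq0$,
\begin{equation}\label{cs}
\|\Lambda_J^TY_z\|^2\le\cD_\delta\sum_J\frac{\lambda_j^2}{\alpha_j},\qquad\|\Lambda_J^TAY_z\|^2\le\cD_\delta\sum_J\alpha_j\ell_j .
\end{equation}
Finally, $\cM_0=\int(1+|x|^2)df_0$.

\section{Short Time Estimates}\label{s:short}

\begin{lemma}\label{smooth}
If $g_0=f_0\otimes\cN$, then $\cH(t)\le C\cM_0$ for $t\ge1$, and $\E|q(t)|^2\le C\cM_0$ for $t\ge0$.
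\end{lemma}

\begin{proof}
By convexity we may start from a point $x$. We have $|\nabla V(0)|\le C$, because $\nabla V$ is Lipschitz and has mean zero under $\mu_V$. Gronwall's lemma in \eqref{volt} then gives $\E(|q(t)|^2+|p(t)|^2)\le C(1+|x|^2)$ on $[0,1]$.

Given $x'$, let $\eta$ be the polynomial of degree at most four with $(\eta,\dot\eta)(0)=x'-x$ and $\eta(1)=\dot\eta(1)=\ddot\eta(1)=0$. Set
\[
\phi=\ddot\eta+\nabla V(q+\eta)-\nabla V(q)+k_\lo\eta,\qquad\zeta=-\Lambda_\lo\eta+k_\cB^{-1}\Lambda_\cB\phi .
\]
Then $(q+\eta,p+\dot\eta,z+\zeta)$ starts at $(x',z(0)+\zeta(0))$ and equals $(q,p,z)$ at time $1$. It solves \eqref{sde} with $\dot W$ replaced by $\dot W+v$, where
\[
\sqrt{2D}\,v=\dot\zeta+A\zeta+\Lambda\dot\eta=-A\Lambda_\lo\eta+\Lambda_\hi\dot\eta+k_\cB^{-1}(\Lambda_\cB\dot\phi+A\Lambda_\cB\phi).
\]
The vector $\zeta(0)$ is deterministic and $|\zeta(0)|\le C|x-x'|$. The control $v$ is adapted, and $|v|\le C(|x-x'|+|p|)$ by \eqref{ints}.

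By Girsanov's theorem, the law of $(z(0)+\zeta(0),W+\int v)$ has entropy at most $\frac12|\zeta(0)|^2+\frac12\E\int_0^1|v|^2$ relative to that of $(z(0),W)$. Hence the law at time $1$ started from $x$ has entropy at most $C(1+|x|^2+|x'|^2)$ relative to the one started from $x'$. Average over $x'\sim\mu$, using convexity in the second argument, to get $\cH(1)\le C(1+|x|^2)$. For $t\ge1$ use the monotonicity of $\cH$ and \eqref{conc}.
\end{proof}

The next estimate is the only place where commutators enter. The slow modes appear in it only through $\sigma_\delta$.

\begin{lemma}\label{obs}
For $t\ge1$ and $0<\delta\le\alpha_0$, at time $t$,
\[
\|Y_p\|^2+\|Y_q-\Lambda_\lo^TY_z\|^2\le C\int_{t-1}^t(\cD_\delta+\sigma_\delta)\,ds .
\]
\end{lemma}

\begin{proof}
For a vector valued function $X$ put $\cT X=u^{-1}(\partial_t-\cL)(uX)$. The identity
\[
(\partial_t-\cL)(u|X|^2)=2uX\cdot\cT X-2u\sum_j\alpha_j|\nabla_{z_j}X|^2
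\]
shows that $\frac d{dt}\E|X|^2\le2\E[X\cdot\cT X]$. Differentiating the equation for $u$ gives
\[
\cT Y_q=\nabla^2V\,Y_p,\qquad\cT Y_p=-Y_q+\Lambda^TY_z,\qquad\cT Y_z=-\Lambda Y_p-AY_z .
\]
Let $X_0=k_\cB^{-1}\Lambda_\cB^TY_z$, $X_1=-Y_p$ and $X_2=Y_q-\Lambda_\lo^TY_z$. Then
\[
\cT X_0=X_1+R_0,\qquad\cT X_1=X_2+R_1,\qquad\cT X_2=-(\nabla^2V+k_\lo)X_1+R_2,
\]
with $R_0=-k_\cB^{-1}\Lambda_\cB^TAY_z$, $R_1=-\Lambda_\hi^TY_z$ and $R_2=\Lambda_\lo^TAY_z$. By \eqref{cs},
\[
\|X_0\|^2+\|R\|^2\le C(\cD_\delta+\sigma_\delta).
\]

Let $N$ be the $3\times3$ matrix with diagonal $(\frac12,\frac32,\frac52)$, superdiagonal $(1,1)$ and all other entries zero. With $e_0=(1,0,0)^T$, the pair $(e_0^T,N)$ is observable, so $N-ve_0^T$ is stable for some vector $v$. Lyapunov's equation then provides $Q>0$ with $QN+N^TQ\le-2I+Ce_0e_0^T$.

Measure time $s$ from $t-\tau$, where $\tau\le1$. Put $Z_i=s^{i+1/2}X_i$ and $\mathcal J=\sum_{i,l}Q_{il}\E[Z_i\cdot Z_l]$. Applying the first inequality of the proof to $Q^{1/2}Z$, we get
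\[
\mathcal J'\le-\frac2s\|Z\|^2+C\|X_0\|^2+Cs\|Z\|^2+C\|Z\|\,\|R\|\le C(\|X_0\|^2+\|R\|^2)
\]
for $s\le\tau$, provided that $\tau$ is a small constant. Since $\mathcal J(0)=0$, integration over $[0,\tau]$ completes the proof.
\end{proof}

\section{The Slow Modes}\label{s:slow}

Fix $0<\delta\le\alpha_0$ such that $\kappa:=\kappa(\delta)\le\kappa_0$, where $\kappa_0$ is a small constant. We replace $z_S$ by $w=z_S+\Lambda_Sq$, which solves
\begin{equation}\label{w}
\dot w=-A(w-\Lambda_Sq)+\sqrt{2D}\,\dot W_S .
\end{equation}
Define
\[
\xi=\Lambda_S^Tw,\qquad e_q=e^{\xi\cdot q-k_S|q|^2/2},\qquad e^{\Psi}=\int e_q\,d\mu_V,\qquad\mu_\xi=e^{-\Psi}e_q\,\mu_V .
\]
Under $\pi$, the law of $w$ is $\pi^w=e^\Psi\cN$, and the conditional law of $(q,p,z_{S^c})$ given $w$ is $\mu_\xi\otimes\cN\otimes\cN$. Jensen's inequality and \eqref{conc} give
\[
-C\kappa\le\Psi\le|\xi|^2/2\rho .
\]
In particular $e^\Psi\in L^4(\cN)$ and the moments of $\mu_\xi$ grow polynomially in $\xi$, which justifies the computations on marginals below. The squared $L^2(\cN)$ norm of $e_q-1-\xi\cdot q$ equals $e^{k_S|q|^2}-1-k_S|q|^2$. By Minkowski's inequality and \eqref{conc},
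\begin{equation}\label{herm}
\Big\|\int\psi\,(e_q-1-\xi\cdot q)\,d\mu\Big\|_{L^2(\cN)}\le C\kappa\|\psi\|_{L^2(\mu)},\qquad\|e^\Psi-1\|_{L^2(\cN)}\le C\kappa .
\end{equation}

Assumption~\ref{AV} does not give an LSI for $\mu_\xi$ uniformly in $\xi$. The following substitute suffices.

\begin{lemma}\label{tilt}
If $\kappa_0$ is small, there is a constant $r>0$ such that, for all $\xi$ and all $\sigma$ with a smooth bounded density with respect to $\mu_\xi$,
\begin{align}
H(\sigma|\mu_\xi)&\le CI(\sigma|\mu_\xi)+C|\xi|^2\one_{|\xi|>r},\label{ta}\\
|m(\sigma)|^2&\le C\big(H(\sigma|\mu_\xi)+|\xi|^2+\kappa\big),\label{tb}\\
|m(\sigma)-m(\mu_\xi)|^2&\le CH(\sigma|\mu_\xi)+C|\xi|^2\one_{|\xi|>r}.\label{tc}
\end{align}
\end{lemma}

\begin{proof}
Write $h=H(\sigma|\mu_V)$. Since $H(\sigma|\mu_\xi)-h=-\xi\cdot m(\sigma)+\frac{k_S}2\int|q|^2d\sigma+\Psi$, the bounds \eqref{conc} give
\[
|H(\sigma|\mu_\xi)-h|\le\tfrac12h+C(|\xi|^2+\kappa).
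\]
This proves \eqref{tb}. The LSI for $\mu_V$ gives $h\le C\big(I(\sigma|\mu_\xi)+|\xi|^2+\kappa^2(1+h)\big)$. Therefore
\[
H(\sigma|\mu_\xi)\le CI(\sigma|\mu_\xi)+C'(|\xi|^2+\kappa).
\]
Choose $r$ and $\kappa_0\le r^2$ with $C'(r^2+\kappa_0)\le\frac12$. For $|\xi|>r$ we obtain \eqref{ta}, and \eqref{tc} follows from \eqref{tb} applied to $\sigma$ and to $\mu_\xi$.

For $|\xi|\le r$ we have ${\rm Ent}(\phi^2)\le C\int|\nabla\phi|^2+\frac12\int\phi^2$ under $\mu_\xi$, and the defect is removed by a standard argument. If $\phi$ vanishes on a set of measure at least $\frac12$, then ${\rm Ent}(\phi^2)\ge\log2\int\phi^2$, and $\log2>\frac12$. Applying this to $(\phi-{\rm median}\,\phi)_\pm$ gives a Poincar\'e inequality. Rothaus' lemma ${\rm Ent}(\phi^2)\le{\rm Ent}((\phi-\int\phi)^2)+2{\rm Var}(\phi)$ \cite[Section 5.1]{BGL} then gives an LSI with a uniform constant. This is \eqref{ta}, and Talagrand's inequality yields \eqref{tc}.
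\end{proof}

Let $g^w$ be the law of $w$, and put
\[
\cS_\delta=H(g^w|\pi^w),\qquad\cE_\delta=\cH-\cS_\delta,\qquad\hat q=\E[q|w],\qquad\theta_\delta=\E\big[|\xi|^2\one_{|\xi|>r}\big].
\]
Thus $\cE_\delta$ is the mean entropy of the conditional law given $w$, relative to $\mu_\xi\otimes\cN\otimes\cN$. By convexity and Talagrand's inequality for $\cN$,
\begin{equation}\label{fast}
H({\rm Law}(z_{S^c})|\cN)\le\cE_\delta,\qquad\big\|\E[z_{S^c}|q,p]\big\|^2\le2\cE_\delta .
\end{equation}
To estimate $\theta_\delta$ we use the entropy inequality $\E\psi\le H+\log\E_\pi e^\psi$ with $\psi=|Z|^2\one_{|Z|>r'}/2v$. It shows that, if $\E_\pi e^{|Z|^2/v}\le C$, then
\begin{equation}\label{tail}
\E\big[|Z|^2\one_{|Z|>r'}\big]\le2v\Big(H({\rm Law}\,Z|{\rm Law}_\pi Z)+Ce^{-r'^2/2v}\Big).
\end{equation}
Since $\xi=\Lambda_S^Tz+k_Sq$, we may take $v=C\kappa$ for $Z=\xi$. Together with \eqref{cs} this gives
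\begin{equation}\label{crude}
\theta_\delta\le C\kappa(\cH+e^{-c/\kappa}),\qquad\|\xi\|^2\le C\kappa(\cH+1),\qquad\sigma_\delta\le\delta\kappa\,\cD_0 .
\end{equation}

\begin{lemma}\label{adia}
There is a constant $c_1\in(0,1]$ such that, for $t\ge t_0+2/\delta$,
\[
\cE_\delta(t)+\int_{t-1/\delta}^t\cD_\delta\,ds\le Ce^{-c_1\delta(t-t_0)}\cH(t_0)+\frac C\delta\int_{t_0}^t\sigma_\delta\,ds+C\sup_{[t_0,t]}\theta_\delta .
\]
\end{lemma}

\begin{proof}
We drop the subscript $\delta$ from $\cE,\cS,\sigma,\theta$. Let $\bar Y=\E[Y_{z_S}|w]$. Then $\bar Y=\nabla\log g^w+w-\Lambda_S\hat q$. Since $A-D$ is antisymmetric, \eqref{w} gives
\begin{equation}\label{fp}
\partial_tg^w=\nabla\cdot(g^wA\bar Y).
\end{equation}
Moreover $\nabla\log(g^w/\pi^w)=\bar Y+\Lambda_S\Delta$, where $\Delta=\hat q-m(\mu_\xi)$. Hence
\[
\cS'=-\|D^{1/2}\bar Y\|^2-\E[\Delta\cdot\Lambda_S^TA\bar Y].
\]
Subtract this from $\cH'=-\cD_0$. By Jensen's inequality and \eqref{tc},
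\begin{equation}\label{Eprime}
\cE'\le-\cD_\delta+\sqrt\sigma\,\|\Delta\|\le-\cD_\delta+C\sqrt{\sigma(\cE+\theta)} .
\end{equation}

Next apply \eqref{ta}, tensorized with the Gaussian LSI, conditionally on $w$. The derivative in $q$ at fixed $w$ is $\nabla_q-\Lambda_S^T\nabla_z$, so
\[
\cE\le C\big(\|Y_p\|^2+\|Y_q-\Lambda_S^TY_z\|^2+\delta^{-1}\cD_\delta+\theta\big).
\]
We have $\|\Lambda_{\lo\setminus S}^TY_z\|^2\le C\delta^{-1}\cD_\delta$ by \eqref{cs}. Lemma~\ref{obs} therefore gives, for $s\ge1$,
\begin{equation}\label{Ebound}
\cE(s)\le C_1\Big(\delta^{-1}\cD_\delta(s)+\int_{s-1}^s(\cD_\delta+\sigma)+\theta(s)\Big).
\end{equation}
Take $c_1=\min(1,1/(20C_1))$. Bound the last term of \eqref{Eprime} by $c_1\delta(\cE+\theta)+C\sigma/\delta$ and use \eqref{Ebound}. As $\delta\le1$, we obtain
\[
\cE'+c_1\delta\cE\le-\frac9{10}\cD_\delta+\frac1{10}\int_{s-1}^s\cD_\delta+C\Big(\frac\sigma\delta+\int_{s-1}^s\sigma+\delta\theta\Big).
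\]
Multiply by $e^{-c_1\delta(t-s)}$ and integrate over $[t_0+1,t]$. By Fubini's theorem and $\frac9{10}-\frac e{10}>\frac12$, the first term on the right absorbs the second, except for the contribution of $[t_0,t_0+1]$. The lemma follows because $\cE(t_0+1)+\int_{t_0}^{t_0+1}\cD_\delta\le\cH(t_0)$.
\end{proof}

For the marginal entropy we introduce the decreasing function $b(s)=\sum_S\alpha_j\ell_je^{-\alpha_js}$. It satisfies $\int_t^\infty b\le\min(\kappa,M(t))$.

\begin{lemma}\label{marg}
If $g_0=f_0\otimes\cN$, then
\[
\cS_\delta(t)\le\min(\kappa,M(t))\,\cM_0+\int_0^tb(t-s)\|\hat q(s)\|^2ds+C\kappa^2 .
\]
\end{lemma}

\begin{proof}
In this proof $A,D,\Lambda$ are restricted to $S$. Let $v_s=dg^w_s/d\cN$ and let $\nabla^*$ be the adjoint of $\nabla$ in $L^2(\cN)$. Equation \eqref{fp} reads
\[
\partial_sv=-\nabla^*A\nabla v+\nabla^*(A\Lambda\hat q\,v).
\]
The Ornstein--Uhlenbeck semigroup $O_\tau=\exp(-\tau\nabla^*D\nabla)$ commutes with $\nabla^*A\nabla$ and satisfies $O_\tau\nabla^*=\nabla^*e^{-D\tau}O_\tau$. Put $\tau=(t-s)/2$ and $o_s=O_\tau v_s$. Then
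\begin{align*}
\frac d{ds}\int o\log o\,d\cN&=-\frac12\int\frac{|D^{1/2}\nabla o|^2}o\,d\cN+\int\frac{\nabla o}o\cdot e^{-D\tau}A\Lambda\,O_\tau(\hat qv)\,d\cN\\
&\le\frac{b(t-s)}2\int\frac{|O_\tau(\hat qv)|^2}{O_\tau v}\,d\cN\le\frac{b(t-s)}2\|\hat q(s)\|^2 .
\end{align*}
The measure $o_0\cN$ is the law of $e^{-Dt/2}\Lambda q(0)$ plus an independent standard Gaussian vector. Its entropy is therefore at most $\frac12\cM_0\sum_S\lambda_j^2e^{-\alpha_jt}$. This bounds the entropy of $o_t\cN=g_t^w$ relative to $\cN$.

Finally, the entropy inequality gives
\[
\cS_\delta=H(g^w|\cN)-\E\Psi\le2H(g^w|\cN)+\log\int e^{-\Psi}d\cN ,
\]
and $\int e^{-\Psi}d\cN-1=\int(e^\Psi-1)^2e^{-\Psi}d\cN\le C\kappa^2$ by \eqref{herm}.
\end{proof}

\section{Convergence to Equilibrium}\label{s:conv}

\subsection{Two Entropy Estimates}

Let $B=10/c_1$ and $c_2=1/(20B)$. For $T>0$ define
\[
y=M(c_2T),\qquad n=\lceil B\log(1/y)\rceil,\qquad\delta_i=i/T\quad(0\le i\le n),
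\]
and suppose that $y\le y_0$, a small constant. From $y\ge e^{-c_2\alpha_0T}$ we get $\delta_n\le\alpha_0$, and hence $T\ge n\ge2$. The definition of $M$ gives, for $1\le i\le n$,
\[
\kappa_i:=\kappa(\delta_i)\le e^{c_2i}y\le y^{0.9}\le\kappa_0,\qquad e^{-c_1n}\le y^{10}.
\]
We abbreviate $\cE_{\delta_i}$ to $\cE_i$, and similarly for $\cD,\cS,\sigma,\theta$. We also set $\cE_0=\cH$. Lemma~\ref{adia} and \eqref{crude} give, for $1\le i\le n$ and $t\ge t_0+2T/i$,
\begin{equation}\label{first}
\cE_i(t)+\int_{t-T/i}^t\cD_i\,ds\le C\big(e^{-c_1i(t-t_0)/T}+y^{0.9}\big)\big(\cH(t_0)+y\big).
\end{equation}

The first estimate bounds the entropy that the bath retains.

\begin{prop}\label{P1}
If $g_0=f_0\otimes\cN$, then $\cH(4T)\le Cy\cM_0$.
\end{prop}

\begin{proof}
Take $\delta=\delta_n$. Lemmas~\ref{smooth} and~\ref{marg} give $\cS_n(t)\le Cy^{0.9}\cM_0$ for all $t$. With \eqref{first} for $t_0=1$, this shows that $\cH(t)\le Cy^{0.9}\cM_0$ for $t\ge2T$.

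We now use this information a second time. By \eqref{first} with $t_0=2T$, we have $\cE_n(4T)\le Cy^{1.8}\cM_0$. By \eqref{tb} and \eqref{crude}, $\|\hat q(s)\|^2\le Cy^{0.9}\cM_0$ for $s\ge2T$. Splitting the integral in Lemma~\ref{marg} at $s=2T$, we find
\[
\cS_n(4T)\le C\big(M(2T)+y^{1.8}\big)\cM_0\le Cy\cM_0 .\qedhere
\]
\end{proof}

The second estimate bounds the entropy that is returned to the particle.

\begin{prop}\label{P2}
Let $g_0$ be any regular initial law and let $h=\cH(0)+y$. Then
\[
H(f_{2T}|\mu)\le Cyh,\qquad\cE_n(2T)\le\frac{Cyh}n+C\sup_{[T,2T]}\theta_n .
\]
\end{prop}

\begin{proof}
Put $h_i=(e^{-c_1i}+y^{0.9})h$. For $0\le i\le n$,
\begin{equation}\label{levels}
\sup_{[T,2T]}\cE_i\le Ch_i,\qquad\int_T^{2T}\cD_i\,ds\le C(i+1)h_i .
\end{equation}
This is trivial for $i\le1$. For $i\ge2$ it follows from \eqref{first} with $t_0=0$, by covering $[T,2T]$ with $i$ intervals of length $T/i$. Since $\kappa_{i+1}h_i\le C(ye^{-c_1i/2}+y^{1.8})h$ and $n\le C\log(1/y)$,
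\begin{equation}\label{sum}
\sum_{i<n}(i+1)\sqrt{\kappa_{i+1}h_i}\le C\sqrt{yh}.
\end{equation}
Take $\delta=\delta_n$ and divide $S$ into the sets $J_i=\{\delta_i<\alpha_j\le\delta_{i+1}\}$, $0\le i<n$. We use \eqref{sum} three times.

First, \eqref{cs} gives $\sqrt{\sigma_n}\le\sum_{i<n}\sqrt{\delta_{i+1}\kappa_{i+1}\cD_i}$. By Minkowski's inequality, \eqref{levels} and \eqref{sum},
\[
\frac1{\delta_n}\int_T^{2T}\sigma_n\,ds\le\frac{Cyh}n .
\]
Lemma~\ref{adia} with $t_0=T$ now yields
\begin{equation}\label{second}
\cE_n(2T)+\int_{2T-1}^{2T}(\cD_n+\sigma_n)\,ds\le\frac{Cyh}n+C\sup_{[T,2T]}\theta_n .
\end{equation}

Second, write $\xi=\sum_{i\le n}Z_i$, where $Z_i=\Lambda_{J_i}^Tz$ for $i<n$ and $Z_n=k_Sq$. With $r'=r/(2n+2)$,
\[
|\xi|\one_{|\xi|>r}\le2\sum_{i\le n}|Z_i|\one_{|Z_i|>r'} .
\]
Apply \eqref{tail} with $v=4\kappa_{i+1}$ for $i<n$, and with $v=C\kappa_n^2$ for $i=n$. On $[T,2T]$ the entropy of $Z_i$ is at most $Ch_i$ for $i<n$, by \eqref{fast} and \eqref{levels}. That of $Z_n$ is at most $h$. The exponential terms are bounded by $C\exp(-cn^{-2}y^{-0.9})\le Cy^2\le Ch_i$. Hence, on $[T,2T]$,
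\[
\sqrt{\theta_n}\le C\sum_{i<n}\sqrt{\kappa_{i+1}h_i}+C\kappa_n\sqrt h\le C\sqrt{yh}.
\]
So the left side of \eqref{second} is at most $Cyh$.

Third, let $\bar u=df_{2T}/d\mu$. Gaussian integration by parts gives $\E[Y_z|q,p]=\E[z|q,p]$. Therefore
\[
\nabla_p\log\bar u=\E[Y_p|q,p],\qquad\nabla_q\log\bar u=\E[Y_q-\Lambda_\lo^TY_z|q,p]+\Lambda_\lo^T\E[z|q,p].
\]
By Lemma~\ref{obs} and \eqref{second}, the terms containing $Y$ have squared norm at most $Cyh$. For the last term, \eqref{fast} gives
\[
\big\|\Lambda_\lo^T\E[z|q,p]\big\|\le\sum_{i<n}\sqrt{2\kappa_{i+1}\cE_i}+\sqrt{2k_\lo\cE_n}\le C\sqrt{yh}.
\]
Thus $I(f_{2T}|\mu)\le Cyh$, and the LSI for $\mu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s:pf}

\begin{proof}
Let $t=6T$ and $c_*=c_2/6$, so that $y=M(c_*t)$. Suppose first that we are in the regular setting, with $g_0=f_0\otimes\cN$. If $y\le y_0$, apply Proposition~\ref{P1} on $[0,4T]$ and Proposition~\ref{P2} on $[4T,6T]$. This gives
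\begin{equation}\label{both}
\cH(t)\le CM(c_*t)\cM_0,\qquad H(f_t|\mu)\le CM(c_*t)^2\cM_0 .
\end{equation}
If $y>y_0$ and $t\ge1$, the same bounds follow from Lemma~\ref{smooth}.

We pass to the general case by approximation. Convolution with a symmetric mollifier of width $\eps$ keeps the bound on $\nabla^2V$, and changes $V$ by $O(\eps^2)$ and $\nabla V$ by $O(\eps)$ uniformly. By the Holley--Stroock lemma \cite{BGL}, which states that a perturbation $U$ of $V$ changes the LSI constant by at most a factor $e^{{\rm osc}\,U}$, Assumption~\ref{AV} holds uniformly. An initial law with $\cM_0<\infty$ is a $W_2$ limit of regular ones.

To approximate $\nu$, discard its mass outside a large compact set. Divide the rest into small cells, respecting $\cB$ and $\{\alpha\le\alpha_0\}$, and move the mass of each cell to one of its points. For the resulting measures $\nu_N$, the integrals \eqref{ints} and the values $M_N(t)$, $\gamma_N(t)$, $t>0$, converge, and $\gamma_N\to\gamma$ in $L^1_{\rm loc}$.

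The Fourier transform of $e^{-\alpha|t|}\cos\omega t$ is continuous in $(\alpha,\omega)$ as an element of $L^1((1+\zeta^2)^{-1}d\zeta)$, with norm at most $C/(1+\alpha)$. Hence $\hat\gamma_N\to\hat\gamma$ in that space. Using one white noise in the spectral representations of all $G_N$ and of $G$, we get $G_N(t)\to G(t)$ in mean square, locally uniformly in $t$. By Gronwall's lemma in \eqref{volt}, the solutions converge in mean square.

Consequently $f_0=\mu$ implies $f_t=\mu$ in general. Relative entropy is jointly lower semicontinuous, so \eqref{both} gives \eqref{main2}. The friction $\gamma_0$ of Remark~\ref{rem} is obtained by adding to $\nu_N$ an atom of mass $\gamma_0N$ at $(N,0)$, which keeps the integrals \eqref{ints} bounded.

For $t\ge1$, \eqref{main1} follows from \eqref{main2} for point masses and Lemma~\ref{sdpi}, with $U=1+c|x|^2$. For $t\le1$ it follows from the data processing inequality $H(f_t|\mu)\le H(f_0|\mu)$. The bound on $H(g_t|\pi)$ is deduced in the same way from the first inequality in \eqref{both}.
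\end{proof}

\section{Long Time Asymptotics}\label{s:asym}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that $df_0/d\mu\le R$, and allow the constants to depend on $R$. We begin in the regular setting, with $t=6T$ and $\delta=\delta_n$ as above.

Since $u\le R$ at all times, $\theta_n\le R\,\E_\pi[|\xi|^2\one_{|\xi|>r}]\le Cy^3$. Propositions~\ref{P1} and~\ref{P2} then give $\cH(t)\le Cy$ and $\cE_n(t)\le Cy^2/n$. Let $u^w=dg^w_t/d\pi^w$. For $0\le a,a'\le R$ we have $a\log(a/a')-a+a'\ge(a-a')^2/2R$. Since also $e^{-\Psi}\le C$,
\[
\|u-u^w\|_{L^2(\pi)}\le\frac{Cy}{\sqrt n},\qquad\|u^w-1\|_{L^2(\cN)}\le C\sqrt y .
\]
Let $\psi\in L^2(\mu)$ have mean zero and norm one. By \eqref{herm},
\begin{align*}
\int\psi\,(u^w-1)\,d\pi&=\int(u^w-1)\Big(\int\psi e_q\,d\mu\Big)d\cN\\
&=\int\psi q\,d\mu\cdot\int\xi(u^w-1)\,d\cN+O(\kappa_n\sqrt y).
\end{align*}
Again by \eqref{herm}, the last integral differs from $\E\xi=\int\xi(u^w-1)e^\Psi d\cN$ by $O(\kappa_n^{3/2})$. As $\kappa_n\le y^{0.9}$, we conclude that
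\begin{equation}\label{lin}
\Big\|\frac{df_t}{d\mu}-1-q\cdot\E\xi(t)\Big\|_{L^2(\mu)}\le\frac{Cy}{\sqrt n}.
\end{equation}

Let $m(s)=\E q(s)$, and let $\gamma_S$ be the part of $\gamma$ due to the modes in $S$. From \eqref{w},
\[
\E\xi(t)=\gamma_S(t)m_0-\int_0^t\gamma_S'(t-s)m(s)\,ds .
\]
Here $|\gamma(t)-\gamma_S(t)|\le Ce^{-\delta_nt/2}\le Cy^3$ and $|\gamma_S'|\le b$. Also $b(t/2)\le4M(t/4)/t\le4y/t$, and $|m(s)|\le CM(c_*s)$ by Theorem~\ref{T1} and \eqref{conc}. Splitting the integral at $t/2$ gives
\begin{equation}\label{mean}
|\E\xi(t)-\gamma(t)m_0|\le Cy^3+\frac{Cy}t\int_0^tM(c_*s)\,ds+Cy^{0.9}M(c_*t/2).
\end{equation}

Together, \eqref{lin} and \eqref{mean} bound the $L^2(\mu)$ norm of $df_t/d\mu-1-\gamma(t)m_0\cdot q$. The approximations of Section~\ref{s:pf} can be chosen with uniformly bounded initial densities. The bound therefore passes to the limit, as one sees by testing against continuous functions of compact support. Under our hypothesis on $M$, both $y$ and $M(c_*t/2)$ are $O(M(t))$, while $n\to\infty$. Hence
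\begin{equation}\label{L2}
\frac{df_t}{d\mu}=1+\gamma(t)\,m_0\cdot q+o(M(t))\quad\text{in }L^2(\mu).
\end{equation}
In particular the functions $(df_t/d\mu-1)^2/M(t)^2$ are uniformly integrable as $t\to\infty$. The ratio $((1+v)\log(1+v)-v)/v^2$ is bounded and tends to $\frac12$ as $v\to0$. So \eqref{L2} proves the theorem for bounded densities. It also gives
\begin{equation}\label{mt}
m(t)=\gamma(t)\Sigma m_0+o(M(t)).
\end{equation}

For a general $f_0$ of finite entropy, write $f_0=(1-\eps)f'+\eps f''$, where $f'$ and $f''$ are the normalized restrictions of $f_0$ to the sets where its density is $\le R$ and $>R$. As $R\to\infty$, we have $\eps\to0$ and $\eps H(f''|\mu)\to0$, and the mean of $q$ under $f'$ tends to $m_0$. The upper bound now follows from convexity and \eqref{main1} applied to $f''$.

By \eqref{main1} and \eqref{conc}, $f''$ contributes at most $CM(t)\eps\sqrt{H(f''|\mu)}$ to $m(t)$. So \eqref{mt} holds for $f_0$, and the lower bound follows from
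\[
H(f_t|\mu)\ge\gamma(t)\,m_0\cdot m(t)-\log\int e^{\gamma(t)m_0\cdot q}d\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pq}]
The LSI holds because $V$ is a bounded perturbation of a uniformly convex function. The supremum is at most one by the data processing inequality.

Let $f_0$ be $\mu$ translated by $R\ge1$ in $p$, so that $H(f_0|\mu)=R^2/2$. Use \eqref{sde} with a single scalar variable $z$, and let constants depend on $t$. The energy $\mathsf E=q^4/4+p^2/2+z^2/2$ satisfies $\frac d{ds}\E\mathsf E=1-\E z^2$. On $[0,t]$ we thus have $\E\mathsf E\le CR^2$, and so $\E q^2\le CR$. Equation \eqref{w} for $w=z+q$ then gives $\E z^2\le CR$.

It follows that $\E[q^4/4+p^2/2]\ge R^2/2-CR$ at time $t$. The differential entropy of $f_t$ is at most $C(1+\log R)$, since its second moment is at most $CR^2$. Hence $H(f_t|\mu)\ge R^2/2-CR$, and we let $R\to\infty$.
\end{proof}

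\appendix

\section{Entropy Contraction for Markov Kernels}\label{a:sdpi}

\begin{lemma}\label{sdpi}
Let $P$ be a Markov kernel between Euclidean spaces with $\mu P=\mu'$. Suppose that $H(P(x,\cdot)|\mu')\le\eps U(x)$ for all $x$, where $U\ge1$ and $\int e^{3U}d\mu<\infty$. Then $H(fP|\mu')\le C\eps H(f|\mu)$ for all $f$, where $C$ depends only on $\int e^{3U}d\mu$.
\end{lemma}

\begin{proof}
Let $\Phi(k)=k\log k-k+1$ and $\phi(s)=\Phi(1+|s|)$. The function $\phi$ is convex, $\phi(s)\le s^2/2$, and $\phi(\lambda s)\le\lambda^2\phi(s)$ for $\lambda\ge1$. For $s\ge-1$ we have $\phi(s)\le\Phi(1+s)\le C\phi(s)$.

Let $k(x,x')$ be the density of $P(x,\cdot)$ with respect to $\mu'$. Put $v=df/d\mu-1$ and $h=H(f|\mu)$, so that $\int\phi(v)d\mu\le h$ and $\int|v|d\mu\le2$. Then
\[
\frac{d(fP)}{d\mu'}(x')-1=\int v(x)\big(k(x,x')-1\big)\mu(dx)=v_1+v_2+v_3,
\]
where the three terms come from the regions
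\[
\{|v|>e^U\},\qquad\{|v|\le e^U<k\},\qquad\{|v|\le e^U,\ k\le e^U\}.
\]
It suffices to show that $\int\phi(v_i)d\mu'\le C\eps h$ for each $i$.

Jensen's inequality for the measure $\frac12|v|\mu$, of mass at most one, gives
\[
\int\phi(v_1)\,d\mu'\le2\eps\int_{|v|>e^U}|v|U\,d\mu\le2\eps\int_{|v|>e}|v|\log|v|\,d\mu\le C\eps h .
\]

For $k>e^U$ we have $kU\le k\log k\le e\Phi(k)$. Hence $\int k\one_{k>e^U}d\mu'\le e\eps$ for every $x$. Jensen's inequality for the probability measure $k(\cdot,x')\mu$ gives
\[
\int\phi(v_2)\,d\mu'\le\iint\phi(v)\,k\one_{k>e^U}\,d\mu\,d\mu'\le e\eps h .
\]

For $k\le e^U$ we have $(k-1)^2\le2e^U\Phi(k)$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\int v_3^2\,d\mu'\le2\eps\Big(\int_{|v|\le e^U}|v|\sqrt{Ue^U}\,d\mu\Big)^2\le2\eps\int Ue^{2U}d\mu\int_{|v|\le e^U}v^2e^{-U}d\mu .
\]
The last integrand is at most $\min(v^2,|v|)\le C\phi(v)$.
\end{proof}

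\section{Admissible Kernels}\label{a:ker}

\begin{proof}[Proof of Proposition \ref{PK}]
(i) By Bernstein's theorem, $\gamma(t)=\int_{(0,\infty)}e^{-\alpha t}\nu(d\alpha)$. Local integrability means that $\int\min(1,\alpha^{-1})d\nu<\infty$. Choose $\alpha_0\le1$ and $\alpha_1$ with $\nu((\alpha_0,\alpha_1])>0$. Then \eqref{ints} holds, and $M(t)\le e^{-\alpha_0t}+\gamma(t)\le C\gamma(\alpha_0t/\alpha_1)$.

(ii) Two integrations by parts show that the Fourier transform of $\gamma(t)(e^{\eps|t|}-1)$ is $O(\eps)(1+\zeta^2)^{-1}$. For small $\eps$, the function $\gamma(t)e^{\eps|t|}$ therefore has a positive integrable Fourier transform. Fourier inversion gives a finite measure $\nu$ on the line $\alpha=\eps$, and we take $\alpha_0<\eps$.

(iii), (iv) We represent the tail of $\gamma$ by slow modes and apply (ii) to the remainder. Put $c_0=0$ in case (iii), and let $R(t)=\gamma(t)-c_0t^{-a}$. Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi(s)\,ds/s=1$. For $\alpha\le1$ define an even function $r_\alpha$ by
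\[
\alpha^{-a}R(s/\alpha)\chi(s)e^s=\int\cos(\omega s)\,r_\alpha(\omega)\,d\omega,\qquad s>0 .
\]
Four integrations by parts give $|r_\alpha(\omega)|\le\eps(\alpha)(1+\omega^2)^{-2}$. The function $\eps(\alpha)$ is bounded in case (iii), and tends to zero with $\alpha$ in case (iv).

Consider
\[
\Theta(\omega)=\int_0^\infty s^{a-1}e^{-s}\cos(\omega s)\,ds,
\]
which is a positive multiple of $(1+\omega^2)^{-a/2}\cos(a\arctan\omega)$. We choose a positive measure $\varphi$ with $\int\Theta\,d\varphi=c_0$, equal to $\eps_0(1+\omega^2)^{-2}d\omega$ plus at most one atom. In case (iv), $\Theta>0$, and a suitable $\eps_0>0$ suffices without an atom. In case (iii), $\Theta$ takes both signs, so we may take $\eps_0>2\sup\eps(\alpha)$ and adjust the atom.

In both cases there is $\alpha_2\le1$ with $\eps(\alpha)\le\eps_0/2$ for $\alpha\le\alpha_2$. For such $\alpha$ the measure $\varphi_\alpha=\varphi+r_\alpha\,d\omega$ is positive, with $\varphi_\alpha([-1,1])\ge c$ and $\int(1+\omega^2)d\varphi_\alpha\le C$. For $\alpha_1\le\alpha_2$ set
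\[
\gamma_{\alpha_1}(t)=\int_0^{\alpha_1}\alpha^{a-1}\int e^{-\alpha|t|}\cos(\alpha\omega t)\,\varphi_\alpha(d\omega)\,d\alpha .
\]
For $t\ge2/\alpha_1$, the terms $r_\alpha$ contribute exactly $R(t)$. The measure $\varphi$ contributes $c_0t^{-a}$, up to an error which decays exponentially with its first two derivatives. Thus $\gamma-\gamma_{\alpha_1}$ has the regularity and decay required in (ii).

It remains to bound its Fourier transform from below. The bounds on $\varphi_\alpha$ show that the modes with $\alpha$ in an interval contribute to $\hat\gamma_{\alpha_1}(\zeta)$ an amount comparable to $\int\alpha^a(\alpha^2+\zeta^2)^{-1}d\alpha$ over that interval. In case (iii) this gives $\hat\gamma_{\alpha_1}\le C\alpha_1^{a-1}(1+\zeta^2)^{-1}$, and we take $\alpha_1$ small. In case (iv), for $|\zeta|\le\zeta_0$ and $\alpha_1\le\zeta_0<\alpha_2$,
\[
\hat\gamma-\hat\gamma_{\alpha_1}=(\hat\gamma-\hat\gamma_{\alpha_2})+(\hat\gamma_{\alpha_2}-\hat\gamma_{\alpha_1})\ge-C+c\int_{\zeta_0}^{\alpha_2}\alpha^{a-2}d\alpha\ge1,
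\]
provided that $\zeta_0$ is small. For $|\zeta|\ge\zeta_0$ we have $\hat\gamma_{\alpha_1}\le C\alpha_1^{a+1}\zeta^{-2}$, and we again take $\alpha_1$ small.

Hence (ii) applies to $\gamma-\gamma_{\alpha_1}$. Adding the modes of $\gamma_{\alpha_1}$ and taking $\alpha_0$ small, we obtain Assumption~\ref{AK} with
\[
M(t)\asymp e^{-\alpha_0t}+\int_0^{\alpha_0}\alpha^{a-1}e^{-\alpha t}d\alpha\asymp(1+t)^{-a}.\qedhere
\]
\end{proof}

\end{document}
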